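\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cC}{\mathbf{C}}
\newcommand{\cD}{\mathbf{D}}
\newcommand{\Dm}{\mathbf{D}^{\mathrm{mono}}}
\newcommand{\Gr}{\mathbf{Graph}_{\mathrm{fin}}}
\newcommand{\Gri}{\mathbf{Graph}_{\mathrm{fin}}^{\mathrm{inj}}}
\newcommand{\ILC}{\mathbf{ILC}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\true}{\mathrm{true}}
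\newcommand{\false}{\mathrm{false}}
\newcommand{\pull}{\mathrm{pull}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cod}{\mathrm{cod}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\mono}{\rightarrowtail}
\newcommand{\onom}{\leftarrowtail}

\title{Complete Witnesses for Satisfiability of\\ Generalized Nested Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nested conditions extend first-order logic to arbitrary categories. The tableau procedure of Stoltenow et al.\ refutes every unsatisfiable condition, but it guarantees model generation only if all sections are isomorphisms, and its witnesses for infinite models have no completeness theorem. We give a calculus of branching cyclic witnesses that allows arbitrary sections and finds a finite model whenever one exists. In finitary adhesive categories and for cospans of graphs it is complete for models of bounded treewidth, which answers a question of those authors. Completeness extends to all tree decompositions in which some interface recurs along each branch.

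For graphs this gives an exact description: a condition has a witness if and only if it has a model without the infinite half-grid as a minor. No larger minor-closed class of models admits a complete system of witnesses. We also show that the treewidth result fails if adhesivity is weakened to the existence of pushouts.
\end{abstract}

\section{Introduction}

Nested conditions are the usual language for application conditions and invariants in graph transformation. A condition is a finite tree labelled with arrows of a category, and its quantifiers range over the ways of factoring a model through these arrows. Over graphs, conditions are as expressive as first-order logic \cite{Rensink,HP}. They make sense over any category \cite{BCHK}, including categories of cospans, in which graphs play the role of arrows.

Since satisfiability is undecidable already for graphs, a satisfiability procedure is measured by the inputs on which it stops. For graph conditions, Pennemann \cite{Pennemann} gave procedures for refutation and for finding finite models, Lambers and Orejas \cite{LO} proved completeness of a tableau calculus, and model generation was added to it in \cite{SLO}. The most general result is due to Stoltenow, K\"onig, Schneider, Corradini, Lambers and Orejas \cite{SKS}. Their tableaux refute every unsatisfiable condition in any category with finite sets of representative squares and of right inverses.

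Less is known on the satisfiable side. If all sections are isomorphisms, the procedure of \cite{SKS} finds a model whenever there is a finitely decomposable one. Under the same restriction, a repeating segment of a branch can serve as a \emph{witness} for an infinite model. The conclusion of \cite{SKS} asks whether witnesses can be found for all models of bounded treewidth, or for a categorical generalization of that notion. The later work known to us, on abstraction refinement \cite{KRSU} and on entailment \cite{RC}, takes up other questions.

We prove the following.
\begin{itemize}
\item \emph{A satisfiability check with complete witnesses} (Section~\ref{sec:witnesses}). We extend representative squares from categories to functors of several arguments, so that infinite terms over such functors describe models. Under a finiteness condition called tameness, a condition has a finite witness exactly if it has a model described by a term in which some sort recurs on each infinite branch (Theorem~\ref{thm:main}). Sections need not be isomorphisms. The simplest instance gives finite model generation in the general case of \cite{SKS}, without finite decomposability (Corollary~\ref{cor:finite}).

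\item \emph{Bounded treewidth} (Section~\ref{sec:treewidth}). Tameness holds for gluing in finitary adhesive categories, and for left-linear cospans of graphs. In these categories every condition with a model of bounded treewidth has a witness (Theorem~\ref{thm:treewidth}). This answers the question of \cite{SKS}, in its categorical form as well.

\item \emph{An exact description for graphs.} On a graph condition the procedure returns a witness if and only if some model has no half-grid minor (Theorem~\ref{thm:graphs}). Such models may have unbounded treewidth, as the disjoint union of all finite cliques shows. It follows that a first-order sentence about graphs with such a model also has a model of bounded treewidth.

\item \emph{Matching limits} (Section~\ref{sec:limits}). A minor-closed class of countable graphs admits a sound and complete system of witnesses if and only if it omits the half-grid (Theorem~\ref{thm:threshold}). For categories that merely have pushouts, the treewidth question has a negative answer (Theorem~\ref{thm:pushouts}). The linear witnesses of \cite{SKS} fail already for treewidth one (Proposition~\ref{prop:linear}).
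\end{itemize}

The closest result outside the literature on nested conditions is Courcelle's \cite{Courcelle}. For countable graphs of a fixed width he reduces monadic second-order satisfiability to Rabin's tree theorem, which yields decidability and regular models. Thus the bounded treewidth case for ordinary graphs is known in automata-theoretic form; see \cite{FLOR} for other width measures. Our results go beyond it by treating abstract categories and by dropping the uniform bound on the width. Categorical accounts of recognizability and of composition methods are given in \cite{BK,JMS}, and of tree decompositions in \cite{BBFK,BKMM}.

Several of our tools are adaptations of classical ones. The shift along a functor is a Feferman--Vaught decomposition \cite{FV}. A tableau is in effect a run of a weak alternating tree automaton \cite{MSS}, with fairness enforced by the breakpoint technique of Miyano and Hayashi \cite{MH}. Folding a tableau by back edges is the familiar loop check of modal tableaux.

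\section{Preliminaries}

\subsection{Categories and Chains}

We write $f;g$ for $f$ followed by $g$. If $f;r=\id$, then $f$ is a \emph{section} and $r$ is a \emph{right inverse} of $f$. The coslice category of arrows out of $R$ is $R/\cC$.

Graphs are directed and may have loops and parallel edges. We write $\Gr$ for a skeleton of the category of finite graphs, and $\Gri$ for its subcategory of injective morphisms. Minors, treewidth and pathwidth refer to the underlying simple undirected graph.

A \emph{chain} is a diagram $X=(X_0\to X_1\to\cdots)$, called a composable sequence in \cite{SKS}. A \emph{match} of an object $P$ in $X$ is an arrow $P\to X_n$ for some $n$, where two such arrows are identified if they become equal further along the chain. The matches form a set $X(P)$, which does not change if we remove an initial part of $X$. For $f\colon P\to P'$ and $h\in X(P')$ we have $f;h\in X(P)$. In $\Gr$ the matches are the morphisms into the colimit of $X$, and in $\Gri$ they are the injective ones.

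\subsection{Generalized Nested Conditions}

\begin{definition}[Condition]
A \emph{condition} over $P$ is a positive Boolean combination of atoms over $P$, possibly $\true$ or $\false$. An \emph{atom} over $P$ is an expression $\exists f.\cB$ or $\forall f.\cB$, where $f\colon P\to P'$ and $\cB$ is a condition over $P'$. The \emph{depth} of this atom is one more than that of $\cB$. The depth of a condition is the largest depth of its atoms, or $0$ if there are none.
\end{definition}

We keep Boolean combinations in irredundant disjunctive normal form. Normalizing creates no new atoms, and finitely many atoms give only finitely many conditions. The syntax of \cite{SKS} is a special case, and our conditions are brought into that syntax by inserting $\forall\id$ and $\exists\id$.

\begin{definition}[Satisfaction]
A match $g\in X(P)$ satisfies $\exists f.\cB$ if some $h\in X(P')$ with $f;h=g$ satisfies $\cB$. It satisfies $\forall f.\cB$ if every such $h$ does. Boolean connectives have their usual meaning. A chain $X$ is a \emph{model} of a condition $\cA$ over $X_0$ if $\id_{X_0}\models\cA$. The model is \emph{finite} if almost all of its arrows are identities.
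\end{definition}

This is the satisfaction relation of \cite{SKS}: by induction on depth, $g\colon P\to X_n$ satisfies a condition here exactly if the sequence $P\to X_n\to X_{n+1}\to\cdots$ satisfies it there. Negation is obtained by dualizing all quantifiers and connectives.

\subsection{Representative Squares and Refutation}

Let $f\colon P\to P'$ and $c\colon P\to Y$. A \emph{square} on $(f,c)$ is a pair $(\alpha,\beta)$ with $f;\alpha=c;\beta$. A set $\kappa(f,c)$ of squares is \emph{representative} \cite{BCHK} if every square on $(f,c)$ equals $(\alpha;\gamma,\ \beta;\gamma)$ for some $(\alpha,\beta)\in\kappa(f,c)$ and some arrow $\gamma$.

\begin{definition}[Effective category]\label{def:effective}
A category is \emph{effective} if
\begin{enumerate}
\item its arrows can be enumerated, their equality is decidable, and the category structure is computable;
\item for all $f,c$ a finite representative set $\kappa(f,c)$ can be computed;
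\item every arrow has finitely many right inverses, and the set of them can be computed.
\end{enumerate}
\end{definition}

Items 2 and 3 are the assumptions of the general case of \cite{SKS}. Item 1 lets us search for witnesses, and it holds in all instances considered there. We use the following result.

\begin{theorem}[{Refutation \cite[\S5]{SKS}}]\label{thm:refutation}
In an effective category, the fair tableau construction of \cite{SKS} ends with a closed tableau if and only if the given condition is unsatisfiable.
\end{theorem}

\section{Shifting Along Operations}

A chain builds a model by one arrow at a time. To describe branching models we use operations with several arguments, and we shift a condition on the result to conditions on the individual arguments.

\subsection{Operations and the Shift}

A \emph{sort} is an effective category with a chosen initial object $0$. A condition over $0$ is \emph{closed}. The main example is $R/\cC$ with $0=\id_R$, for an effective category $\cC$. It inherits squares and right inverses from $\cC$. Its closed conditions are the conditions over $R$ in $\cC$, and they have the same models.

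\begin{definition}[Operation]
Let $F\colon\cC_1\times\dots\times\cC_k\to\cC_0$ be a functor between sorts, where $k\ge0$. Let $Y=(Y_1,\dots,Y_k)$, $f\colon P\to P'$ and $c\colon P\to F(Y)$. An \emph{$F$-square} on $(f,c)$ consists of a tuple $\beta$ of arrows $\beta_i\colon Y_i\to Z_i$ and an arrow $\alpha\colon P'\to F(Z)$ such that
\[ f;\alpha=c;F(\beta). \]
We call $F$ an \emph{operation} if for all $Y,f,c$ we are given a finite set $\kappa_F(f,c)$ of $F$-squares such that every $F$-square on $(f,c)$ equals $(\alpha;F(\gamma),\ \beta;\gamma)$ for some $(\alpha,\beta)\in\kappa_F(f,c)$ and some tuple $\gamma$. The arrows $\beta_i$ occurring in these sets are the \emph{residuals} of $f$.
\end{definition}

The identity functor of a sort is an operation, with $\kappa_{\mathrm{Id}}=\kappa$.

The shift will be a positive Boolean combination of \emph{tagged atoms} $\langle i,a\rangle$, where $a$ is an atom over $Y_i$. A tuple $y$ of matches satisfies $\langle i,a\rangle$ if $y_i\models a$. We write $\langle i,\cB\rangle$ for the result of tagging all atoms of $\cB$ with $i$, and we omit tags if $k=1$.

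\begin{definition}[Shift]
Let $F$ be an operation and $c\colon P\to F(Y)$. The shift $\cA\mapsto\cA_{\downarrow c}$ commutes with Boolean connectives. For an atom $\exists f.\cB$ and each $(\alpha,\beta)\in\kappa_F(f,c)$, group the disjunctive normal form of $\cB_{\downarrow\alpha}$ by tags, as $\bigvee_j\bigwedge_{i=1}^k\langle i,\cB_{ji}\rangle$. Put
\[ (\exists f.\cB)_{\downarrow c}=\bigvee_{(\alpha,\beta)\in\kappa_F(f,c)}\ \bigvee_j\ \bigwedge_{i=1}^k\ \langle i,\exists\beta_i.\cB_{ji}\rangle . \]
Universal atoms are shifted dually, using conjunctive normal forms.
\end{definition}

Three properties follow directly by induction. Shifting does not increase depth. The atoms in the shift of an atom have the same outer quantifier as that atom. Every arrow occurring in $\cA_{\downarrow c}$ is a residual of an arrow occurring in $\cA$.

\begin{lemma}[Correctness of the shift]\label{lem:shift}
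Let $X^i$ be a chain in $\cC_i$ and $y_i\in X^i(Y_i)$, for $1\le i\le k$. In the chain $n\mapsto F(X^1_n,\dots,X^k_n)$ we have
\[ c;F(y)\models\cA\iff y\models\cA_{\downarrow c}. \]
\end{lemma}

\begin{proof}
We use induction on depth. By duality it suffices to treat $\cA=\exists f.\cB$.

The matches $h$ with $f;h=c;F(y)$ are exactly the matches $\alpha;F(z)$ with $(\alpha,\beta)\in\kappa_F(f,c)$ and $\beta_i;z_i=y_i$ for all $i$. Indeed, such a match satisfies $f;\alpha;F(z)=c;F(\beta;z)=c;F(y)$. Conversely, represent $h$ and all $y_i$ at an index $n$ so large that $f;h=c;F(y)$ holds as an equation of arrows. Then $(h,y)$ is an $F$-square, and so it has the required form.

By induction, $\alpha;F(z)\models\cB$ if and only if there is $j$ with $z_i\models\cB_{ji}$ for all $i$. The $z_i$ can be chosen independently of each other. So a suitable tuple $z$ exists if and only if there is $j$ with $y_i\models\exists\beta_i.\cB_{ji}$ for all $i$.
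\end{proof}

\subsection{Terms and Their Values}

A \emph{signature} $\Omega$ is a set of sorts and of operations between them; both sets may be infinite. It is \emph{effective} if they can be enumerated and all their data are uniformly computable. A \emph{term} is a finite or infinite well-sorted tree of operations. The sort of a node is the result sort of its operation.

\begin{definition}[Value, recurrent term]
The \emph{value} of a term $t=F(t_1,\dots,t_k)$ is the chain given by
\[ \val t_0=0,\qquad \val t_{n+1}=F(\val{t_1}_n,\dots,\val{t_k}_n). \]
Its first arrow is the unique one, and the later ones are obtained by applying $F$ to the arrows of the chains $\val{t_i}$. A term is \emph{recurrent} if on each infinite branch some sort occurs infinitely often.
\end{definition}

The value is the usual chain of approximations to a least fixpoint \cite{AK}. Note that different branches of a recurrent term may have different recurring sorts.

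We write $t\models\cA$ if $\val t$ is a model of $\cA$. For a closed atom $a=\mathcal Qf.\cB$ with $f\colon0\to P$, we write $t\models_n a$ if $a$ holds when its outer quantifier ranges only over the arrows $P\to\val t_n$. The body $\cB$ is still evaluated in the whole chain. Thus an existential atom holds if and only if it holds for some $n$, and a universal atom if and only if it holds for all $n$. We extend $\models_n$ to Boolean combinations of tagged atoms.

The arrows $P\to0$ are the right inverses of $f$, so there are finitely many. Using the shift along the identity functor, define
\[ \pull(\exists f.\cB)=\bigvee_{r\colon P\to0}\cB_{\downarrow r},\qquad
   \pull(\forall f.\cB)=\bigwedge_{r\colon P\to0}\cB_{\downarrow r}. \]
This corresponds to pulling forward a section in \cite{SKS}. The depth of $\pull(a)$ is smaller than that of $a$. For an operation $F$ into the sort of $a$, let $\nxt_F(a)$ be the shift of $a$ along the unique arrow $!\colon0\to F(0,\dots,0)$.

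\begin{lemma}[Unfolding]\label{lem:unfold}
For $t=F(t_1,\dots,t_k)$ and a closed atom $a$ of its sort:
\begin{enumerate}
\item $t\models_0a\iff t\models\pull(a)$;
\item $t\models a\iff(t_1,\dots,t_k)\models\nxt_F(a)$;
\item $t\models_{n+1}a\iff(t_1,\dots,t_k)\models_n\nxt_F(a)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item 1 is Lemma~\ref{lem:shift} for the identity functor, since $\val t_0=0$. Item 2 is Lemma~\ref{lem:shift} for $F$, applied to $\val t$ without its first object.

For item 3 let $a=\exists f.\cB$ with $f\colon0\to P$; the universal case is dual. Since $0$ is initial, every arrow $P\to\val t_{n+1}$ forms an $F$-square on $(f,!)$ together with the arrows $0\to\val{t_i}_n$. So the arrows $P\to\val t_{n+1}$ are exactly the $\alpha;F(\gamma)$ with $(\alpha,\beta)\in\kappa_F(f,!)$ and arbitrary $\gamma_i\colon\cod(\beta_i)\to\val{t_i}_n$. By Lemma~\ref{lem:shift}, such an arrow satisfies $\cB$ if and only if there is $j$ with $\gamma_i\models\cB_{ji}$ for all $i$. For fixed $(\alpha,\beta)$ and $j$, such a tuple $\gamma$ exists if and only if $t_i\models_n\exists\beta_i.\cB_{ji}$ for all $i$.
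\end{proof}

\subsection{Tame Signatures}

\begin{definition}[Closure, tameness]
The \emph{closure} $\cl(\cA)$ of a closed condition is the least set of closed atoms that contains the atoms of $\cA$ and contains, with each $a$, the atoms of $\pull(a)$ and of every $\nxt_F(a)$ with $F\in\Omega$. The signature $\Omega$ is \emph{tame} if each closure has only finitely many atoms of each sort.
\end{definition}

Every part of a tame signature is tame. To prove tameness we bound residuals. Call a class $W$ of arrows \emph{locally finite} if each object is the domain of only finitely many arrows in $W$.

\begin{lemma}[Criterion for tameness]\label{lem:criterion}
Let $W$ be locally finite and closed under residuals, for the operations of $\Omega$ and for the identity functors. Let $S_d$ be the set of closed atoms of depth at most $d$ all of whose arrows lie in $W$. Then $S_d$ is closed under $\pull$ and $\nxt$, and it has finitely many atoms of each sort. In particular, $\Omega$ is tame if every finite set of arrows lies in such a class.
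\end{lemma}

\begin{proof}
Closure follows from the properties of the shift noted above. For finiteness, show by induction on $d$ that over each object there are finitely many atoms of depth at most $d$ with arrows in $W$. There are finitely many choices for the outer arrow, and the body is a Boolean combination of finitely many atoms of smaller depth.
\end{proof}

\section{Satisfiability Checking with Witnesses}\label{sec:witnesses}

\subsection{Tableau Calculus}

Each node of a tableau names an operation and lists atoms that are claimed to hold. A universal atom must be checked at once and also handed on to the successors. An existential atom may be fulfilled at once or postponed. A second list records the existential atoms that are due, so that none is postponed forever.

For a set $\Gamma$ of atoms, $\Gamma\vdash\cB$ means that $\cB$ evaluates to true when exactly the atoms in $\Gamma$ are made true. For a tuple of sets, the atom $\langle i,a\rangle$ is looked up in the $i$-th set.

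\begin{definition}[Tableau, witness]
An \emph{$\Omega$-tableau} for a closed condition $\cA$ is a rooted directed graph in which every node $v$ has
\begin{itemize}
\item an operation $F_v\in\Omega$, and successors $v_1,\dots,v_k$ of its argument sorts;
\item a finite set $\Gamma_v$ of closed atoms of its result sort;
\item a set $\Delta_v\subseteq\Gamma_v$ of existential atoms.
\end{itemize}
The \emph{label} of $v$ consists of its sort, $\Gamma_v$ and $\Delta_v$. We call $v$ a \emph{checkpoint} if $\Delta_v=\varnothing$. The root has the sort of $\cA$ and satisfies $\Gamma_{\mathrm{root}}\vdash\cA$. At every node $v$ we require:
\begin{description}
\item[(T1)] If $a\in\Gamma_v$ is universal, then $\Gamma_v\vdash\pull(a)$ and $(\Gamma_{v_i})_i\vdash\nxt_{F_v}(a)$.
\item[(T2)] If $a\in\Gamma_v$ is existential, then $\Gamma_v\vdash\pull(a)$ or $(\Gamma_{v_i})_i\vdash\nxt_{F_v}(a)$.
\item[(T3)] If $a\in\Delta_v$, then $\Gamma_v\vdash\pull(a)$ or $(\Delta_{v_i})_i\vdash\nxt_{F_v}(a)$.
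\item[(T4)] If $v$ is a checkpoint, then each $\Delta_{v_i}$ contains all existential atoms of $\Gamma_{v_i}$.
\end{description}
A tableau is \emph{fair} if every infinite path passes through checkpoints infinitely often. A \emph{witness} is a finite fair tableau.
\end{definition}

A finite tableau is fair exactly if every cycle contains a checkpoint. So for an effective signature it is decidable whether a given finite graph is a witness. The rules inspect only the labels of the successors, so they are preserved when an edge is redirected to a node with the same label. We write $t_v$ for the term obtained by unfolding a tableau from $v$.

\subsection{Soundness and Completeness}

Soundness holds for every signature.

\begin{theorem}[Soundness]\label{thm:sound}
In a fair tableau for $\cA$ we have $t_v\models a$ for all nodes $v$ and all $a\in\Gamma_v$. Hence the value of $t_{\mathrm{root}}$ is a model of $\cA$.
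\end{theorem}

\begin{proof}
We use induction on $d$ to prove the claim for all atoms of depth at most $d$. Let $a$ be such an atom. The atoms of $\pull(a)$ have depth less than $d$. So the induction hypothesis and Lemma~\ref{lem:unfold}(1) give
\begin{equation}\label{eq:pull}
\Gamma_v\vdash\pull(a)\quad\Longrightarrow\quad t_v\models_0a.
\end{equation}

For universal atoms we show $t_v\models_na$ by induction on $n$, simultaneously for all $v$ and all universal $a\in\Gamma_v$ of depth at most $d$. The case $n=0$ follows from (T1) and \eqref{eq:pull}. The atoms of $\nxt_{F_v}(a)$ are again universal and of depth at most $d$. So the step follows from (T1) and Lemma~\ref{lem:unfold}(3).

Now suppose that an existential $a\in\Gamma_v$ of depth at most $d$ is false in $t_v$. By \eqref{eq:pull}, the first alternative of (T2) and (T3) fails, so $(\Gamma_{v_i})_i\vdash\nxt_{F_v}(a)$. But $\nxt_{F_v}(a)$ is false by Lemma~\ref{lem:unfold}(2). Since it is a positive combination, it has an atom $\langle i,a'\rangle$ such that $a'\in\Gamma_{v_i}$ and $a'$ is false in $t_{v_i}$. The atom $a'$ is existential and of depth at most $d$. If $a\in\Delta_v$, then by (T3) we can choose $a'\in\Delta_{v_i}$.

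Repeating this step gives an infinite path with a false atom at each node. By fairness the path reaches a checkpoint. By (T4) the next chosen atom lies in the set $\Delta$ of its node, and then so do all later ones. Thus the path has no further checkpoint, which contradicts fairness.
\end{proof}

For completeness we first label the given term and then fold it.

\begin{lemma}[Models have fair tableaux]\label{lem:label}
Let $\Omega$ be tame and $t\models\cA$. Then the tree $t$ can be labelled, using only atoms of $\cl(\cA)$, so that it becomes a fair tableau for $\cA$.
\end{lemma}

\begin{proof}
Let $\Gamma_v$ consist of the atoms of $\cl(\cA)$ that have the sort of $v$ and are true in the subterm $t_v$. This set is finite by tameness. The root condition holds, and Lemma~\ref{lem:unfold}(1,2) gives (T1) and (T2).

The \emph{stage} of an existential $a\in\Gamma_v$ is the least $n$ with $t_v\models_na$. We assign numbers $b_v\ge0$ from the root downwards and let $\Delta_v$ consist of the existential atoms of $\Gamma_v$ of stage less than $b_v$. Put $b_{\mathrm{root}}=0$. If $\Delta_v\ne\varnothing$, put $b_{v_i}=b_v-1$. If $\Delta_v=\varnothing$, choose $b_{v_i}$ larger than all stages in $\Gamma_{v_i}$.

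Then (T4) holds. The tableau is fair because the numbers decrease until a checkpoint is reached. For (T3) let $a\in\Delta_v$. If its stage is $0$, then $\Gamma_v\vdash\pull(a)$ by Lemma~\ref{lem:unfold}(1). If its stage is $n+1<b_v$, then by Lemma~\ref{lem:unfold}(3) the atoms of stage at most $n$ at the successors make $\nxt_{F_v}(a)$ true. They lie in the sets $\Delta_{v_i}$ because $n<b_v-1$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Let $\Omega$ be tame, and let $t$ be a recurrent term with $t\models\cA$. Then $\cA$ has a witness whose atoms lie in $\cl(\cA)$. For any $n$, the witness can be chosen so that its unfolding agrees with $t$ down to depth $n$.
\end{theorem}

\begin{proof}
Label $t$ by Lemma~\ref{lem:label}. Say that a node $w$ of depth greater than $n$ is \emph{blocked} by a proper ancestor $u$ if both have the same label and the path from $u$ to the parent of $w$ contains a checkpoint.

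On an infinite branch some sort occurs infinitely often. By tameness this sort has finitely many labels, so some label occurs infinitely often. The branch also contains infinitely many checkpoints, and therefore it contains a blocked node. By K\"onig's lemma, only finitely many nodes are neither blocked nor below a blocked node. Keep these nodes, and redirect each edge that leads to a blocked node to an ancestor blocking it. The result is a finite tableau that agrees with $t$ down to depth $n$.

Every cycle uses a redirected edge, say from $p$ to $u$, and then has to return from $u$ to $p$. A redirected edge leads to its own source or to an ancestor of it. So the subtree at a node $x$ can be entered from outside only through the tree edge into $x$. The cycle therefore visits every node on the tree path from $u$ to $p$, and one of these is a checkpoint.
\end{proof}

\begin{proposition}[Decidability for finite signatures]\label{prop:decide}
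Let $\Omega$ be finite, effective and tame. Then it is decidable whether some $\Omega$-term satisfies a given closed condition $\cA$.
\end{proposition}

\begin{proof}
All terms are recurrent, and the finite set $\cl(\cA)$ can be computed by saturation. By Theorems~\ref{thm:sound} and~\ref{thm:complete} we must decide whether there is a witness with atoms in $\cl(\cA)$. It suffices to show that one can take its labels to be pairwise distinct, since then there are finitely many candidates.

In a witness, let $h(v)$ be the largest number of nodes on a path that starts at $v$ and contains no checkpoint; so $h(v)=0$ for a checkpoint. If $v$ is not a checkpoint, then $h(v_i)<h(v)$ for all $i$. For each label keep one node with minimal $h$, and redirect all edges and the root to the nodes kept. The old values of $h$ still decrease along every edge whose source is not a checkpoint. So every cycle contains a checkpoint.
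\end{proof}

\subsection{Model Finding}

\begin{algorithm}[Satisfiability check]\label{alg:sat}
Let $\cA$ be a condition over $R$ in an effective category $\cC$, and let $\Omega$ be an effective signature that has $R/\cC$ among its sorts. Interleave two searches.
\begin{itemize}
\item Run the construction of Theorem~\ref{thm:refutation}. If it closes, answer \emph{unsat}.
\item Enumerate the finite $\Omega$-tableaux for $\cA$. If one of them is fair, return it.
\end{itemize}
\end{algorithm}

\begin{theorem}[Outcome of the satisfiability check]\label{thm:main}
If $\Omega$ is tame, then Algorithm~\ref{alg:sat}
\begin{enumerate}
\item answers unsat if and only if $\cA$ is unsatisfiable;
\item returns a witness if and only if the value of some recurrent $\Omega$-term is a model of $\cA$;
\item runs forever in all other cases.
\end{enumerate}
A returned witness unfolds to a term whose value is a model of $\cA$.
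\end{theorem}

\begin{proof}
By Theorem~\ref{thm:refutation}, the first search succeeds exactly on unsatisfiable conditions. The unfolding of a witness has finitely many sorts and so is recurrent. Hence by Theorems~\ref{thm:sound} and~\ref{thm:complete} the second search succeeds exactly as described in item 2. The two searches cannot both succeed.
\end{proof}

The simplest signature has only constants. The witness search then amounts to enumerating arrows and checking them, and it removes both restrictions from model finding in \cite{SKS}.

\begin{corollary}[Finite models in the general case]\label{cor:finite}
In every effective category there is a procedure that answers unsat exactly on the unsatisfiable conditions and returns a finite model exactly on the conditions that have one.
\end{corollary}

\begin{proof}
Regard each $m\colon R\to M$ as a functor with no arguments into $R/\cC$. A square for it on $(f,c)$ is an arrow $\alpha$ with $f;\alpha=c$. Factoring the square $(\alpha,\id)$ of $\cC$ shows that these arrows are exactly the $\alpha_0;r$ with $(\alpha_0,\beta)\in\kappa(f,c)$ and $\beta;r=\id$. They form a finite computable set, so $m$ is an operation. Its value is the chain consisting of $m$ followed by identities.

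The signature of all these constants is tame, because $\nxt$ produces no atoms and $\pull$ lowers the depth. Apply Theorem~\ref{thm:main}.
\end{proof}

This covers $\Gr$, left-linear cospans of graphs, and the Lawvere theories treated in \cite{SKS}, all of which have sections that are not isomorphisms.

\section{Witnesses for Bounded Treewidth and Beyond}\label{sec:treewidth}

\subsection{Instantiation: Adhesive Categories}

We use three facts about adhesive categories \cite{LS}. Monos are stable under pushout. Pushouts along monos are pullbacks. The subobjects of an object form a distributive lattice, in which the union of two subobjects is their pushout over their intersection.

Call a skeletal adhesive category $\cD$ \emph{finitary} if it satisfies item 1 of Definition~\ref{def:effective}, its hom-sets and subobject lattices are finite and computable, and pullbacks and pushouts along monos are computable. Finite presheaves on a finite category, such as graphs and typed graphs, are examples. Let $\Dm$ be the subcategory of monos.

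A \emph{bag} consists of an object $M$ and monos $R\mono M$ and $B_i\mono M$ for $1\le i\le k$. The objects $R$ and $B_i$ are its \emph{interfaces}. It defines a \emph{gluing functor}
\[ \Gl\colon\ B_1/\Dm\times\dots\times B_k/\Dm\ \to\ R/\Dm, \]
where $\Gl(Y)$ is the colimit that attaches each $Y_i$ to $M$ along $B_i$. A tuple of monos is sent to a composite of pushouts of monos, which is a mono. Terms over the gluing functors are finitely branching tree decompositions, and their sorts are the interfaces.

\begin{lemma}[Gluing is tame]\label{lem:glue}
If $\cD$ is finitary adhesive, then $\Dm$ is effective, and the gluing functors form an effective tame signature.
\end{lemma}

\begin{proof}
\emph{The classes $W_\cP$.} Let $\cP$ be a finite set of objects that is closed under subobjects. Let $W_\cP$ consist of the monos $Y\mono Z$ such that $Z=Y\cup Q$ for a subobject $Q$ of $Z$ with $Q\in\cP$. Then $Z$ is the pushout of $Y\onom Y\cap Q\mono Q$. For fixed $Y$ there are finitely many such spans, and hom-sets are finite. So $W_\cP$ is locally finite, and its arrows out of $Y$ can be listed. Every finite set of monos lies in some $W_\cP$.

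\emph{Representative squares.} Let $f\colon P\mono P'$ and $c\colon P\mono\Gl(Y)$. Consider a square given by $Y_i\mono Z_i$ and $P'\mono H=\Gl(Z)$. We work in the subobject lattice of $H$. Call the square \emph{minimal} if $Z_i=Y_i\cup(P'\cap Z_i)$ for all $i$, and let $\kappa_\Gl(f,c)$ consist of the minimal squares. In a minimal square each $Y_i\mono Z_i$ lies in $W_\cP$, where $\cP$ consists of the subobjects of $P'$. So $\kappa_\Gl(f,c)$ is finite and computable.

Given an arbitrary square, put $Y_i'=Y_i\cup(P'\cap Z_i)$. Since $H=M\cup\bigcup_iZ_i$, distributivity gives
\[ P'=(P'\cap M)\cup\bigcup_i(P'\cap Z_i)\ \subseteq\ M\cup\bigcup_iY_i'=\Gl(Y'). \]
The arrows $Y_i\mono Y_i'$ and $P'\mono\Gl(Y')$ form a square, because $\Gl(Y')\mono H$ can be cancelled. It is minimal, since $P'\cap Y_i'=P'\cap Z_i$. The given square factors through it.

\emph{Residuals.} The object $H$ is the pushout over $B_i$ of $Z_i$ and $M\cup\bigcup_{j\ne i}Z_j$. These two subobjects therefore intersect in $B_i$, and it follows that $\Gl(Y)\cap Z_i=Y_i$. In particular $P\cap Z_i\subseteq Y_i$. Suppose that $f\in W_\cP$, say $P'=P\cup Q$. In a minimal square,
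\[ Z_i=Y_i\cup(P\cap Z_i)\cup(Q\cap Z_i)=Y_i\cup(Q\cap Z_i). \]
As $Q\cap Z_i\in\cP$, the residual $Y_i\mono Z_i$ lies in $W_\cP$.

The same argument with $k=1$ and $H=Z_1$ treats the identity functor. It also shows that $\Dm$ is effective, since right inverses can be read off the finite hom-sets. Lemma~\ref{lem:criterion} now gives tameness.
\end{proof}

We next allow arbitrary arrows in conditions and models. Say that $\cD$ has \emph{finite images} if it has computable pushouts and for each $P$ one can compute a finite set $\mathrm{Im}(P)$ of objects such that every arrow out of $P$ factors through a mono with domain in $\mathrm{Im}(P)$. Finite presheaves have this property. Such a category $\cD$ is effective, with pushouts as representative squares. Each arrow $e\colon R\to R'$ defines a functor
\[ J_e\colon R'/\Dm\to R/\cD,\qquad y\mapsto e;y. \]
Shifting along $J_e$ is a form of the passage from arbitrary to injective matches in \cite{HP}.

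\begin{lemma}[Arbitrary matches]\label{lem:arbitrary}
If $\cD$ is finitary adhesive and has finite images, then the gluing functors and the functors $J_e$ form an effective tame signature.
\end{lemma}

\begin{proof}
Let $f\colon P\to P'$, and let $\cP(P')$ consist of the subobjects of the objects in $\mathrm{Im}(P')$. In a square given by $Y\mono Z$ and $P'\to Z$, factor the second arrow through some $Q\mono Z$ with $Q\in\mathrm{Im}(P')$. The square then factors through the square with $Y\cup Q$ in place of $Z$. So the finitely many squares with $\beta\in W_{\cP(P')}$ are representative.

For conditions of a sort $B/\Dm$ the closure is as in Lemma~\ref{lem:glue}. Let $\cA$ have sort $R/\cD$ and depth $d$. This sort is not an argument of any operation. So its atoms in $\cl(\cA)$ arise by $\pull$ alone, and there are finitely many. Let $\cP$ be the union of the sets $\cP(P')$ over all objects $P'$ occurring in them. For every $e$, the shifts of these atoms along $J_e$ have their atoms in the set $S_d$ of Lemma~\ref{lem:criterion}, taken for the gluing functors and $W_\cP$. Hence the rest of $\cl(\cA)$ lies in $S_d$.
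\end{proof}

\begin{example}[A witness for a ray]
We work in $\Gri$ under a single node $r$ and list isomorphic squares only once. The bag is an edge $r\to s$, with $s$ as the interface of its one argument. Let $a$ be the existential atom saying that $r$ has an edge to another node. Let $b$ be the universal atom saying the same of all nodes other than $r$, and let $e=\exists\id.\true$. Then
\[ \nxt(a)=e,\qquad \nxt(b)=b\land\forall\id.a,\qquad \nxt(\forall\id.a)=\nxt(\forall\id.e)=\forall\id.e. \]
Take a cycle of three nodes, each with $\Gamma=\{a,b,e,\forall\id.a,\forall\id.e\}$, and let $\Delta$ run through $\varnothing$, $\{a,e\}$, $\{e\}$. This is a witness for $a\land b$. Its model is the infinite directed path starting at $r$.
\end{example}

\subsection{Instantiation: Cospans of Graphs}

Let $\ILC$ be the category of finite graphs and left-linear cospans. Its arrows are isomorphism classes of cospans $P\mono L\leftarrow I$, and they compose by pushout. The right leg need not be injective. Each arrow $b\colon R\to B_1+\dots+B_k$ defines a functor
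\[ T_b\colon B_1/\ILC\times\dots\times B_k/\ILC\to R/\ILC,\qquad (y_1,\dots,y_k)\mapsto b;(y_1+\dots+y_k), \]
which acts on arrows by disjoint union. Every chain is the value of a term with unary operations only. That term is recurrent exactly if the chain visits some object infinitely often.

\begin{lemma}[Cospans are tame]\label{lem:cospan}
The category $\ILC$ is effective, and the functors $T_b$ form an effective tame signature.
\end{lemma}

\begin{proof}
We use the borrowed context construction \cite{EK,SS} and keep track of sizes. An \emph{item} is a node or an edge. The \emph{weight} $w(f)$ of $f=(P\mono L\leftarrow I)$ is the maximum of $1$, the number of items in $L\setminus P$, and the sizes of the fibres of $I\to L$. The arrows of weight at most a given number form a locally finite class, and those out of a given graph can be listed. Recall that a commuting square of graphs with parallel injections $K\mono Z$ and $U\mono U'$ is a pushout exactly if it maps $Z\setminus K$ bijectively onto $U'\setminus U$.

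Let $c=(P\mono G\leftarrow J)$, and suppose that $f;\alpha'=c;\beta'$, where
\[ \alpha'=(I\mono U'\leftarrow K'),\qquad \beta'=(J\mono V'\leftarrow K'). \]
Let $H$ be the middle graph of this composite. It contains $L$ and $G$; put $H_0=L\cup G$. Let $Z=U'\times_HV'$, and let $U$, $V$, $K$ be the preimages of $H_0$ in $U'$, $V'$, $Z$. Define
\[ \alpha=(I\mono U\leftarrow K),\qquad\beta=(J\mono V\leftarrow K),\qquad\gamma=(K\mono Z\leftarrow K'). \]
The sets $U\setminus I$ and $V\setminus J$ map bijectively onto $H_0\setminus L$ and $H_0\setminus G$. So $f;\alpha$ and $c;\beta$ both equal $(P\mono H_0\leftarrow K)$. Each item of $H\setminus H_0$ has exactly one preimage in each of $U'$, $V'$ and $Z$. So $\alpha;\gamma=\alpha'$ and $\beta;\gamma=\beta'$.

We have $|V\setminus J|=|H_0\setminus G|\le|L\setminus P|$. Each fibre of $K\to V$ is in bijection with a fibre of $U\to H_0$, which is a fibre of $I\to L$ or a singleton. Hence $w(\beta)\le w(f)$, and by symmetry $w(\alpha)\le w(c)$. The finitely many squares satisfying these two bounds are thus representative.

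For a $T_b$-square we have $J=\sum_iJ_i$ and $\beta'=\sum_i\beta_i'$, so $V'=\sum_iV_i'$. The graphs $V$, $K$ and $Z$ map to $V'$ and split accordingly. This gives $\beta=\sum_i\beta_i$ and $\gamma=\sum_i\gamma_i$ with $\beta_i;\gamma_i=\beta_i'$ and $w(\beta_i)\le w(f)$. So the $T_b$-squares with $w(\alpha)\le w(c)$ and all $w(\beta_i)\le w(f)$ are representative. Residuals never increase weight, and Lemma~\ref{lem:criterion} applies.

Finally, a right inverse of $P\mono L\leftarrow I$ cannot add items. It is therefore given by a graph morphism $P\to I$, and there are finitely many of these to test.
\end{proof}

In each of the three settings, say that a model has \emph{bounded treewidth} if it is the value of a term that uses finitely many different operations. Lemma~\ref{lem:decomp} below shows that for graphs this gives the usual notion.

\begin{theorem}[Witnesses for bounded treewidth]\label{thm:treewidth}
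Let $\cC$ be $\Dm$ for a finitary adhesive category $\cD$, or $\cD$ itself if it also has finite images, or $\ILC$. Use the signature of Lemma~\ref{lem:glue}, \ref{lem:arbitrary} or~\ref{lem:cospan}, respectively. For a condition $\cA$ in $\cC$ the following are equivalent:
\begin{enumerate}
\item $\cA$ has a witness;
\item $\cA$ has a model of bounded treewidth;
\item $\cA$ has a model that is the value of a recurrent term.
\end{enumerate}
Given finitely many operations, it is decidable whether some term over them satisfies $\cA$.
\end{theorem}

\begin{proof}
Item 1 implies item 2 by Theorem~\ref{thm:sound}. Item 2 implies item 3 because finitely many operations involve finitely many sorts. The signatures are tame, so item 3 implies item 1 by Theorem~\ref{thm:complete}. The last claim is Proposition~\ref{prop:decide}.
\end{proof}

\subsection{Graphs Without a Half-Grid Minor}

A \emph{graph condition} is a condition in $\Gri$ or $\Gr$. We identify a model with its colimit, a countable graph equipped with a morphism from the root object.

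A tree decomposition of a graph consists of a tree $T$ and sets $V_s$ of graph nodes, for $s\in T$. Each node and each edge must lie within some $V_s$, and the parts containing a given node must form a subtree. The \emph{adhesion set} of a tree edge $ss'$ is $V_s\cap V_{s'}$. The \emph{half-grid} is the grid graph on $\mathbb N\times\mathbb Z$. We use the following theorem; another proof of the direction we need is in \cite{AJKP}.

\begin{theorem}[{Robertson, Seymour, Thomas \cite[(2.6)]{RST}}]\label{thm:rst}
A graph has no half-grid minor if and only if it has a tree decomposition into finite parts such that $\liminf_i|V_{s_i}\cap V_{s_{i+1}}|<\infty$ for every infinite path $s_0s_1\dots$ in the tree.
\end{theorem}

\begin{lemma}[From decompositions to terms]\label{lem:decomp}
Let $G$ be a countable graph with a finite subgraph $R$, and consider gluing terms of sort $R/\Gri$ whose value has colimit $R\mono G$.
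\begin{enumerate}
\item There is such a term with finitely many different bags if and only if $G$ has bounded treewidth in the usual sense.
\item If $G$ has no half-grid minor, there is such a term that is recurrent.
\end{enumerate}
\end{lemma}

\begin{proof}
The bags of a term form a tree decomposition of the colimit. This proves one direction of item 1.

For the rest, start from a rooted tree decomposition of bounded width for item 1, and from one given by Theorem~\ref{thm:rst} for item 2. Since $G$ is countable, we may pass to a countable subtree. Add the nodes of $R$ to every part. For each edge of $G$ outside $R$, attach a new leaf to a part containing its ends, and let the leaf consist of these ends and the nodes of $R$.

We now make the tree finitely branching. For item 2, group the children of each tree node $s$ by their adhesion set $U\subseteq V_s$. There are finitely many groups. For each group hang a finite or infinite path of new tree nodes with part $U$ below $s$, and move one child of the group to each new node. An infinite branch either stays on one such path from some point on, or meets all adhesion sets of an infinite path of the old tree. In both cases infinitely many of its adhesion sets have the same size. For item 1, use a single path with part $V_s$ for all children of $s$, so that every tree node has at most two children.

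Turn each part into a graph by giving it the edges of $R$, and give each added leaf its own edge as well. Take the intersections of adjacent graphs as interfaces, and $R$ as the interface at the root. Since the parts containing a given item form a subtree, gluing the graphs down to some depth gives their union in $G$. So the colimit is $G$.

An interface consists of $R$ and some isolated nodes, so its number of nodes determines it up to isomorphism. This gives recurrence in item 2. In item 1 the bags have bounded size and arity, so there are finitely many.
\end{proof}

\begin{theorem}[Exact outcome for graphs]\label{thm:graphs}
For a graph condition $\cA$ and the signature of Theorem~\ref{thm:treewidth}, the following are equivalent:
\begin{enumerate}
\item $\cA$ has a witness;
\item $\cA$ has a model of bounded treewidth;
\item $\cA$ has a model without a half-grid minor.
\end{enumerate}
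Algorithm~\ref{alg:sat} runs forever exactly if $\cA$ is satisfiable and all its models have a half-grid minor.
\end{theorem}

\begin{proof}
Item 1 implies item 2 by Theorem~\ref{thm:treewidth} and Lemma~\ref{lem:decomp}(1). Item 2 implies item 3, since the finite grids have unbounded treewidth and taking minors does not increase treewidth.

Assume item 3. In $\Gri$, Lemma~\ref{lem:decomp}(2) gives a recurrent term for the model. In $\Gr$, factor the model $R\to G$ as $e\colon R\to R'$ followed by the inclusion of its image. Apply the lemma to $R'\mono G$ and put $J_e$ on top of the term. In both cases Theorem~\ref{thm:complete} gives a witness. The last claim follows from Theorem~\ref{thm:main}.
\end{proof}

To draw a consequence for first-order logic, and for use in the next section, we record the standard translation of formulas into conditions.

\begin{lemma}[Sentences as conditions]\label{lem:fo}
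Consider a variety of many-sorted algebras with finitely many sorts and function symbols, in which the finitely generated free algebras $\Fr(\bar x)$ are finite and computable. From a first-order sentence one can compute a condition over $\Fr(\varnothing)$, in the category of finite algebras, that holds in a chain exactly if the sentence holds in its colimit.
\end{lemma}

\begin{proof}
Finite algebras are finitely presented, so their matches are the homomorphisms into the colimit. The matches of $\Fr(\bar x)$ are thus the assignments to $\bar x$. Translate an equation to $\exists q.\true$, where $q$ is the quotient of $\Fr(\bar x)$ by that equation. Translate a quantifier on $y$ to the same quantifier on $\Fr(\bar x)\to\Fr(\bar x,y)$, and translate negation by duality.
\end{proof}

Graphs form such a variety, with one sort for nodes and one for edges. Shifting along $J_{\id}$ turns the resulting condition into one in $\Gri$.

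\begin{corollary}
If a first-order sentence about graphs has a model without a half-grid minor, then it has a model of bounded treewidth.
\end{corollary}

\begin{proof}
A countable elementary substructure of the model is a subgraph, so it has no half-grid minor either. Apply Lemma~\ref{lem:fo} and Theorem~\ref{thm:graphs}.
\end{proof}

\section{Limits of Witnesses}\label{sec:limits}

The model described by a witness of \cite[\S4]{SKS} is an ultimately periodic chain. For graph conditions this chain is taken in the category of cospans, where a mono $P\mono P'$ is read as $P\mono P'\xleftarrow{\id}P'$. Such chains do not suffice.

\begin{proposition}[Branching is necessary]\label{prop:linear}
There is a graph condition with a model of treewidth one that has no ultimately periodic model in $\ILC$.
\end{proposition}

\begin{proof}
Require that some node has no incoming edge, that every node has two outgoing edges, and that no node has two incoming edges. The infinite binary tree is a model. Every graph with these properties contains it.

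Let $X$ be a chain in $\ILC$ starting at the empty graph, and let $G_n$ be the middle graph of the composite of its first $n$ arrows. A cospan $P\mono G_n\leftarrow X_n$ factors through $P\mono P'\xleftarrow{\id}P'$ exactly by the cospans $P'\mono G_n\leftarrow X_n$ that extend it. By induction on depth, $X$ satisfies a graph condition if and only if $\bigcup_nG_n$ does.

The images of the middle graphs of the individual arrows form a path decomposition of this union. If $X$ is ultimately periodic, its width is bounded. But finite binary trees have unbounded pathwidth \cite{RS}.
\end{proof}

The next two theorems apply to every notion of witness that is sound and can be checked by an algorithm. The conditions having such a witness form a recursively enumerable set of satisfiable conditions, and we use nothing else. The first theorem is a counterpart, for first-order logic and infinite models, of Seese's use of grid minors \cite{Seese}.

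\begin{theorem}[The half-grid is the exact threshold]\label{thm:threshold}
Let $\mathcal K$ be a minor-closed class of countable simple graphs. There is a recursively enumerable set of satisfiable graph conditions that contains every condition with a model in $\mathcal K$ if and only if the half-grid is not in $\mathcal K$.
\end{theorem}

\begin{proof}
If the half-grid is not in $\mathcal K$, no member of $\mathcal K$ has it as a minor. By Theorem~\ref{thm:graphs}, the set of conditions with a witness has the required properties.

Otherwise $\mathcal K$ contains the grid on $\mathbb N\times\mathbb N$. Take a set of tiles $1,\dots,m$ with horizontal and vertical compatibility relations. Say that a node carries tile $i$ if it has exactly $i$ loops. For distinct nodes, let $H(x,y)$ say that there is exactly one edge from $x$ to $y$, and let $V(x,y)$ say that there are exactly two. By Lemma~\ref{lem:fo} there is a graph condition stating:
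\begin{itemize}
\item there is a node, and every node carries a tile and has an $H$-successor and a $V$-successor;
\item $H(x,y)\land V(x,x')\land V(y,y')$ implies $H(x',y')$;
\item nodes related by $H$ or $V$ carry tiles that are compatible in that direction.
\end{itemize}
A tiling of $\mathbb N\times\mathbb N$ gives a model whose underlying graph is that grid. Conversely, in any model choose a node $x_{0,0}$, an $H$-successor $x_{i+1,0}$ of each $x_{i,0}$, and a $V$-successor $x_{i,j+1}$ of each $x_{i,j}$. By induction on $j$ we have $H(x_{i,j},x_{i+1,j})$, so the tiles of these nodes form a tiling.

A set as in the statement would therefore contain this condition exactly if a tiling exists. But the tile sets that tile the quadrant, or equivalently the plane, are not recursively enumerable: their complement is, and the problem is undecidable \cite{Berger}.
\end{proof}

Gluing functors and the values of terms make sense in any category with pushouts. One might hope that Theorem~\ref{thm:treewidth} extends to all effective categories of this kind. It does not, even for a path of identical bags.

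\begin{theorem}[Pushouts do not suffice]\label{thm:pushouts}
There is an effective category with pushouts and finite hom-sets, and a chain $X$ obtained by repeatedly gluing a single bag, such that no recursively enumerable set of satisfiable conditions contains all conditions that hold in $X$.
\end{theorem}

\begin{proof}
Consider algebras with sorts $N$ and $S$, where $(S,\sqcup,\bot)$ is a semilattice with least element and $p\colon N\times N\to S$ is an arbitrary function. In the free algebra on generators $N_0$ and $S_0$, we have $N=N_0$, and $S$ consists of the finite subsets of $N_0^2+S_0$. So finitely generated algebras are finite. The category of finite algebras has finite hom-sets and computable pushouts, and hence is effective.

Let $X_n$ be free on $n$ generators of sort $N$. As $X_0$ is initial and $X_1+X_n\cong X_{n+1}$, the chain $X$ is obtained by repeating the bag $X_0\mono X_1\onom X_0$.

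Write $xy\in s$ for $p(x,y)\sqcup s=s$. Let $\theta$ be the conjunction of the universal closures of
\[ xy\notin\bot,\qquad xy\in s\sqcup p(u,v)\leftrightarrow\big(xy\in s\lor(x=u\land y=v)\big),\qquad\exists x.\ xx\notin s. \]
In a model of $\theta$, the first two formulas show that every finite subset of $N^2$ has the form $\{(x,y)\mid xy\in s\}$. The third then forces $N$ to be infinite.

For a sentence $\varphi$ with one binary relation, let $\varphi^{s,s'}$ be its relativization to the domain $\{x\mid xx\in s'\}$, with the relation read as $xy\in s$. Put
\[ \psi_\varphi\ =\ \theta\ \land\ \forall s,s'.\big((\exists x.\ xx\in s')\to\neg\varphi^{s,s'}\big). \]
If $\varphi$ has a nonempty finite model, every model of $\theta$ contains a code $s,s'$ for it, so $\psi_\varphi$ is unsatisfiable. Otherwise $\psi_\varphi$ holds in the colimit of $X$, where $\theta$ holds and all codes describe finite structures. By Lemma~\ref{lem:fo}, a set as in the statement would let us enumerate the sentences without a finite model. This contradicts Trakhtenbrot's theorem \cite{Trakhtenbrot}.
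\end{proof}

\begin{remark}[Right inverses]
Corollary~\ref{cor:finite} fails without item 3 of Definition~\ref{def:effective}. Finitely presented commutative rings have computable pushouts. For an integer polynomial $q$, consider the condition $\forall(\mathbb Z\to\mathbb Z[\bar x]/(q)).\false$. It is unsatisfiable if $q$ has an integer root, and otherwise it has the finite model $\id_{\mathbb Z}$. A procedure as in the corollary would decide Hilbert's tenth problem, which is impossible \cite{Matiyasevich}.
\end{remark}

\section{Conclusion}

Representative squares for functors give a sound notion of witness for nested conditions in every effective category. It is complete for finite models, and over tame signatures it is complete for all recurrent terms. This settles the treewidth question of \cite{SKS}: the answer is positive for finitary adhesive categories and for cospans of graphs, and negative for effective categories with pushouts in general. For graphs, gluing witnesses cover the largest minor-closed class of models that any system of witnesses can cover. Other operations reach particular models outside this class, as Appendix~\ref{app:relational} shows.

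Two instances remain open. For Lawvere theories we obtain finite models but prove no completeness result for infinite ones. For cospans we prove tameness over graphs only. We have also made no attempt at efficiency: the bound implicit in Lemma~\ref{lem:criterion} is a tower of exponentials whose height grows with the depth, and a practical procedure would need to choose its operations with guidance from the pending atoms.

\appendix
\section{Instantiation: Relational Structures}\label{app:relational}

For each finite relational vocabulary with positive arities, take as a sort a skeleton of the finite structures and embeddings. The empty structure is initial, and closed conditions express the first-order sentences. As operations take finite structures as constants, disjoint union, direct product, and the one-dimensional quantifier-free interpretations. These last define a new universe and new relations by quantifier-free formulas.

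\begin{proposition}
These operations form an effective tame signature.
\end{proposition}

\begin{proof}
Each of them, and the identity functor, preserves embeddings. Moreover, each element of $F(Z)$ already lies in $F(Z')$ for induced substructures $Z_i'\subseteq Z_i$ with at most one element each.

Let $f\colon P\to P'$ add $m$ elements, and consider a square given by $Y_i\subseteq Z_i$ and $P'\to F(Z)$. Adding at most $m$ elements to each $Y_i$ gives induced substructures $Y_i'$ such that $F(Y')$ contains the image of $P'$. The square factors through $Y'$. Hence the squares in which each $\beta_i$ adds at most $m$ elements are representative, and they form a finite computable set. The embeddings that add at most $m$ elements form a locally finite class closed under residuals, so Lemma~\ref{lem:criterion} applies.
\end{proof}

Theorem~\ref{thm:main} therefore applies to this signature. It contains the operations that define clique-width, and terms with products are a known way of presenting tree-automatic structures \cite{BGR}. Here the vocabularies in a term may be unbounded, provided that one of them recurs on each infinite branch.

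For example, $\mathbb N$ with its successor relation $S$ and its equality relation $I$ is the colimit of the value of a term with finitely many operations. The product of $(\mathbb N,S,I)$ and $(\mathbb N,I,S)$ is the quadrant with its horizontal and vertical edges. So every first-order sentence true in this grid has a witness.

\end{document}
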